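# Many-copy discrimination of quantum measurements with fixed entangled probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrimination of two projective qubit measurements whose bases differ by an angle $\theta$. The unknown measurement is applied to each qubit of a fixed $N$-qubit state, with no feed-forward and no auxiliary measurement. We prove that perfect discrimination is possible for some $N$ if and only if $1/\sin^2\theta$ is an algebraic integer with no negative real conjugate. For every angle, we construct probes with error probability at most $\exp(-\kappa 2^N/N^{5/2})$, where $\kappa>0$ depends on $\theta$. The exponent is optimal up to a polynomial factor whenever $\sin^2\theta$ is algebraic and perfect discrimination is impossible. The doubly exponential upper bound extends to any two distinct projective measurements in finite dimension.

## I. Introduction

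No finite number of copies suffices to identify one of two non-orthogonal states with certainty, and the error falls only exponentially with that number [1]. Quantum devices behave differently, because the experimenter chooses how to probe them. Two unitary operations [2], or two projective measurements [3], can always be told apart without error after finitely many uses.

For measurements, the achievable performance depends on the available equipment. When an ancilla and a trusted auxiliary measurement are allowed, the optimal discrimination of two von Neumann measurements is known for one use [4,5] and for any number of uses [6]. Ji, Feng, Duan and Ying [3] also introduced a *simple scheme*, in which one prepares an entangled state, measures every part with the unknown device, and decides from the outcomes. They showed that it is error-free exactly when a tensor power of the basis-change matrix has a singular principal submatrix, and they gave examples, including one based on the W state. Puchała *et al.* [5] expressed the minimum error through the singular values of principal submatrices. For $N$ qubits, these criteria involve about $2^{2^N}$ submatrices. They do not reveal which pairs ever become perfectly distinguishable, or how fast the error decreases for the others.

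Fiurášek and Mičuda [7] compared the strategies that need no auxiliary measurement for two uses of a qubit device. They found that a fixed entangled probe gives a success probability that is not monotonic in the angle between the measurements. With feed-forward, the discrimination is perfect on a whole interval of angles.

Here we take this comparison from two uses to arbitrarily many, and we answer both questions about fixed probes. First, we determine exactly the angles at which they allow perfect discrimination. The answer is arithmetic: for instance, $1^\circ$ and $59^\circ$ allow it, while $60^\circ$ does not. Second, we show that the error of fixed probes decreases at least *doubly exponentially* at every angle, and we give nearly matching lower bounds. To our knowledge, neither result was known. Doubly exponential decay was recently found for adaptive tests of a different class of channels, for which parallel tests have error at least $e^{-O(N\log N)}$ [8]. In our setting it arises in a parallel test with no quantum memory.

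Section II defines the strategies and states the results. Section III treats single-qubit probes, and Sec. IV introduces the entangled probes that we use. Perfect discrimination is the subject of Sec. V, and the decay of the error is derived in Sec. VI. We conclude in Sec. VII.

## II. Discrimination strategies

We adopt the setting of Ref. [7]. Measurement $A$ projects onto $|0\rangle,|1\rangle$, and measurement $B$ projects onto

$$
|b_0\rangle=c|0\rangle+s|1\rangle,\qquad |b_1\rangle=-s|0\rangle+c|1\rangle, \tag{1}
$$

where $c=\cos\theta$, $s=\sin\theta$ and $0<\theta<\pi/2$. The two measurements are equally likely. The device is used $N$ times and returns only a string $y\in\{0,1\}^N$. We identify a string with the set of positions of its ones and write $|y|$ for its weight.

One may probe the device with single qubits, chosen in advance or adaptively. One may also use an entangled state, with or without feed-forward unitaries that depend on earlier outcomes. Our main concern is an entangled state without feed-forward. Such a strategy consists of a probe $|\Psi\rangle$ and the set $S$ of strings for which we guess $A$. By convexity, mixed probes and randomized guesses give no advantage.

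Let $|b_y\rangle=|b_{y_1}\rangle\otimes\cdots\otimes|b_{y_N}\rangle$, and define the amplitudes $a(y)=\langle y|\Psi\rangle$ and $b(y)=\langle b_y|\Psi\rangle$. The minimum error probability is

$$
P_{\rm err}(N)=\min_{\Psi\neq0,\,S}\ \frac{\sum_{y\notin S}|a(y)|^2+\sum_{y\in S}|b(y)|^2}{2\|\Psi\|^2}. \tag{2}
$$

It cannot increase with $N$, since an outcome may be ignored.

Recall that an algebraic integer is a root of a monic polynomial with integer coefficients. Its conjugates are the roots of its minimal polynomial. We shall prove the following two statements.

**Theorem 1.** *There is an $N$ with $P_{\rm err}(N)=0$ if and only if $1/\sin^2\theta$ is an algebraic integer none of whose conjugates is a negative real number.*

**Theorem 2.** *For every $\theta$ there is $\kappa>0$ such that, for all $N$,*

$$
P_{\rm err}(N)\le \exp\!\left(-\kappa\,2^N/N^{5/2}\right). \tag{3}
$$

*If $\sin^2\theta$ is algebraic and the condition of Theorem 1 fails, there is a constant $C=C(\theta)$ such that, for all $N$,*

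$$
P_{\rm err}(N)\ge \exp\!\left(-CN2^N\right). \tag{4}
$$

*For Lebesgue-almost every $\theta$, the bound (4) holds with $4^N$ in place of $2^N$.*

## III. Probing with single-qubit states

Unentangled probes provide a benchmark, which follows from known results. Send a qubit in state $\rho$ to the device. Outcome $0$ has probability $\langle0|\rho|0\rangle$ under $A$ and $\langle b_0|\rho|b_0\rangle$ under $B$. These are also the statistics of the measurement $\{\rho,\mathbb 1-\rho\}$ on an unknown state $|0\rangle$ or $|b_0\rangle$. A reduction of this kind to state discrimination appears in Ref. [4].

An adaptive strategy is therefore a measurement on $N$ copies of one of two states with overlap $c$, and it obeys the Helstrom bound [1]. For two pure states, adaptive projective measurements on individual copies attain that bound [9]. Such measurements correspond to pure probes, so

$$
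P_{\rm err,ad}(N)=\tfrac12\left(1-\sqrt{1-c^{2N}}\right)\ge \tfrac14c^{2N}. \tag{5}
$$

For $N=2$ this is the value found in Ref. [7]. Without entanglement, the decay is at best exponential.

## IV. Probing with entangled states

A second benchmark is the limit for arbitrary strategies, including those with ancillas. For the pair (1), the result of Ref. [6] states that their error is at least

$$
\tfrac12(1-\sin\beta),\qquad \beta=\min\{N\theta,\pi/2\}. \tag{6}
$$

We briefly show how feed-forward reaches this value, using the Greenberger–Horne–Zeilinger-type probes familiar from Refs. [2,3].

Put $|\pm\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$. For a single outcome $y$ we have $\langle y|\pm\rangle=(\pm i)^y/\sqrt2$ and $\langle b_y|\pm\rangle=e^{\pm i\theta}\langle y|\pm\rangle$. By discarding uses we may assume $(N-1)\theta<\pi/2$. Prepare

$$
\sqrt p\,|+\rangle^{\otimes(N-1)}|0\rangle+\sqrt{1-p}\,|-\rangle^{\otimes(N-1)}|1\rangle .
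$$

Measure the first $N-1$ qubits, and apply $\sigma_z$ to the last one if the parity of the outcomes is odd. The last qubit is then in one of two pure states, according to whether the device is $A$ or $B$. Varying $p$ gives any overlap between $\cos[(N-1)\theta]$ and $1$, and we choose $\cos(\beta-\theta)$.

A fixed unitary now brings these states to the form $\cos\phi|0\rangle+\sin\phi|1\rangle$, with $\phi=\beta/2-\pi/4$ under $A$ and $\phi=\theta-\beta/2-\pi/4$ under $B$. Guessing $A$ when the last outcome is $0$ attains (6).

If $N\theta\le\pi/2$, feed-forward is unnecessary. For the probe $|+\rangle^{\otimes N}-ie^{iN\theta}|-\rangle^{\otimes N}$, even parity has probability $(1+\sin N\theta)/2$ under $A$ and $(1-\sin N\theta)/2$ under $B$. The difficult regime for fixed probes is thus $N\theta>\pi/2$, where the accumulated phase overshoots.

To treat this regime, we expand the probe in a non-orthogonal basis. Let

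$$
|e_0\rangle=|0\rangle,\qquad |e_1\rangle=|b_1\rangle,\qquad |e_x\rangle=|e_{x_1}\rangle\otimes\cdots\otimes|e_{x_N}\rangle .
$$

Measurement $A$ never returns $1$ on $|e_0\rangle$, and $B$ never returns $0$ on $|e_1\rangle$. On $|e_x\rangle$, therefore, $A$ returns only subsets of $x$ and $B$ returns only supersets of $x$. For $|\Psi\rangle=\sum_xv_x|e_x\rangle$, Eq. (1) gives

$$
\begin{aligned}
a(y)&=c^{|y|}\sum_{x\supseteq y}(-s)^{|x|-|y|}\,v_x,\\
b(y)&=c^{N-|y|}\sum_{x\subseteq y}(-s)^{|y|-|x|}\,v_x .
\end{aligned} \tag{7}
$$

Both of our constructions rest on these formulas.

For the converse bounds, let $V_S=[\langle b_x|y\rangle]_{x,y\in S}$, and let $\sigma_S$ be its least singular value. The single-use optimum without an ancilla from Ref. [5], applied to the two $N$-qubit bases, reads

$$
P_{\rm err}(N)=\min_{S\ne\emptyset}\tfrac12\left(1-\sqrt{1-\sigma_S^2}\right). \tag{8}
$$

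In particular, the error vanishes exactly when some $V_S$ is singular [3].

Conjugation by $\mathrm{diag}(1,i)$ turns the single-qubit matrix $[\langle b_x|y\rangle]$ into one with diagonal entries $c$ and off-diagonal entries $is$. Writing $d(x,y)$ for the Hamming distance, we obtain

$$
\det V_S=c^{N|S|}\,g_S(-\tan^2\theta),\qquad g_S(r^2)=\det\left[r^{d(x,y)}\right]_{x,y\in S}. \tag{9}
$$

The last determinant is even in $r$, because conjugation by $\mathrm{diag}[(-1)^{|x|}]$ reverses the sign of $r$. Hence $g_S$ is a polynomial with integer coefficients. It satisfies

$$
g_S(0)=1,\qquad g_S(X)>0\quad\text{for }0\le X<1. \tag{10}
$$

Indeed, for $0\le r<1$ the matrix $[r^{d(x,y)}]$ is a principal submatrix of the positive definite matrix $\begin{pmatrix}1&r\\ r&1\end{pmatrix}^{\otimes N}$.

## V. Perfect discrimination

We now prove Theorem 1. Put $\mu=1/s^2$, so that $-\tan^2\theta=1/(1-\mu)$.

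Suppose first that $P_{\rm err}(N)=0$. Then $1/(1-\mu)$ is a root of some $g_S$. Since $g_S(0)=1$, reversing the order of its coefficients gives a monic integer polynomial with root $1-\mu$. Thus $\mu$ is an algebraic integer. For every conjugate $\mu'$ of $\mu$, the number $1/(1-\mu')$ is also a root of $g_S$. A negative $\mu'$ would place this root in $(0,1)$, contrary to (10). The condition is therefore necessary.

For sufficiency, let $D$ be a simplicial complex on $\{1,\dots,N\}$, that is, a nonempty family of sets closed under taking subsets. Consider the probe and the polynomial

$$
|\Psi_D\rangle=\sum_{x\in D}s^{|x|}|e_x\rangle,\qquad f_D(w)=\sum_{x\in D}w^{|x|}. \tag{11}
$$

If $y\notin D$, no superset of $y$ belongs to $D$, and $a(y)=0$. If $y\in D$ is nonempty, all its subsets belong to $D$, and (7) gives

$$
b(y)=c^{N-|y|}s^{|y|}\sum_{x\subseteq y}(-1)^{|y|-|x|}=0 .
$$

The only outcome that could occur under both measurements is the empty set, for which

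$$
a(\emptyset)=f_D(-s^2),\qquad b(\emptyset)=c^N\neq0 .
$$

Consequently, if $f_D(-s^2)=0$, we identify the device without error by guessing $A$ exactly when $y\in D\setminus\{\emptyset\}$. The simplest case is $f_D=1+Nw$ with $s^2=1/N$, where $|\Psi_D\rangle$ is the W state.

It remains to find a suitable $D$ whenever $\mu$ satisfies the condition. Let $\mu_1,\mu_2,\dots$ be all the conjugates of $\mu$, and set

$$
F(w)=\prod_j(1+\mu_jw).
$$

This polynomial has integer coefficients, with $F(0)=1$ and $F(-s^2)=0$. It has no root in $[0,\infty)$, so it is positive there.

Pólya's theorem [10] states that for a real polynomial $F$ positive on $[0,\infty)$, all coefficients of $(1+w)^lF(w)$, up to its degree, are strictly positive when $l$ is large. Write such a product as $\sum_{j=0}^{h-1}\gamma_jw^j$, where $\gamma_0=1$. Multiplying by $1+Kw$, with $K$ a large integer, gives

$$
1+\sum_{j=1}^hf_jw^j,\qquad f_j=\gamma_j+K\gamma_{j-1},\qquad\gamma_h=0. \tag{12}
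$$

We realize (12) as $f_D$ by a nesting argument of Kruskal–Katona type. Let $n_j$ be the least positive integer with $\binom{n_j}{j}\ge f_j$. As $K\to\infty$, we have $K\le f_j=O(K)$ and $n_j=O(K^{1/j})$. For large $K$ and all $1\le j<h$, it follows that

$$
\binom{n_{j+1}}{j}=O\!\left(K^{j/(j+1)}\right)<f_j\le\binom{n_j}{j}.
$$

In particular, $n_{j+1}<n_j$. We can thus choose a family $D_j$ of exactly $f_j$ subsets of $\{1,\dots,n_j\}$ of size $j$ that includes, when $j<h$, all $j$-element subsets of $\{1,\dots,n_{j+1}\}$.

Every $j$-element subset of a member of $D_{j+1}$ then lies in $D_j$. Hence $D=\{\emptyset\}\cup D_1\cup\dots\cup D_h$ is a simplicial complex on $N=n_1$ points. Its polynomial is (12), which vanishes at $-s^2$. This completes the proof of Theorem 1.

The criterion is easy to apply. If $\sin^2\theta$ is rational, perfect discrimination is possible exactly when $1/\sin^2\theta$ is an integer. It is possible for $\sin^2\theta=2^{-1/3}$, because the other conjugates of $2^{1/3}$ are not real. It is impossible for $\sin^2\theta=2^{-1/2}$, because $-\sqrt2$ is a conjugate of $\sqrt2$.

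*For $\theta=\pi p/q$ in lowest terms, perfect discrimination is possible if and only if $q$ is not a power of an odd prime.* To see this, note that $\zeta=e^{2i\theta}$ is a primitive $q$th root of unity and

$$
\mu=\frac{4}{(1-\zeta)(1-\zeta^{-1})}.
$$

All conjugates of $\mu$ are positive. Each factor in the denominator has norm $\Phi_q(1)$ in $\mathbb Q(\zeta)$, where $\Phi_q$ is the cyclotomic polynomial. This norm equals $\ell$ if $q$ is a power of a prime $\ell$, and $1$ otherwise. An algebraic integer divides its norm, so $\mu$ is an algebraic integer when the norm is $1$ or $2$. For odd $\ell$, the norm of $\mu$ is a power of $4$ divided by $\ell^2$, which is not an integer.

The angles that allow perfect discrimination therefore form a countable dense set. Among $1^\circ,2^\circ,\dots,89^\circ$, the only exceptions are $20^\circ$, $36^\circ$, $40^\circ$, $60^\circ$, $72^\circ$ and $80^\circ$.

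## VI. Decay of the error probability

We prove (3) by turning approximate eigenvectors of graphs into probes. We then construct a tree with a very accurate approximate eigenvector, and encode it in few qubits. The lower bounds come last.

### A. Probes from graphs

Let $M_k$ be the graph whose vertices are the strings of length $2k+1$ and weight $k$ or $k+1$. Two strings are adjacent, $x\sim y$, if they differ in one bit. Let $H$ be an induced subgraph of $M_k$, with adjacency matrix $G$. Take a nonzero vector $v$ on $H$, extend it by zero, and use it as the coefficient vector of a probe on $2k+1$ qubits.

By (7), $b(y)=0$ for $|y|<k$ and $a(y)=0$ for $|y|>k+1$. With $R_y=v_y-s\sum_{x\sim y}v_x$, the two middle weights give

$$
\begin{aligned}
|y|=k:&\qquad a(y)=c^kR_y,&b(y)&=c^{k+1}v_y,\\
|y|=k+1:&\qquad a(y)=c^{k+1}v_y,&b(y)&=c^kR_y .
\end{aligned}
$$

For $y\notin H$, we guess $A$ if $|y|\le k$ and $B$ otherwise. These guesses are never wrong. For $y\in H$, we guess $B$ if $|y|=k$ and $A$ if $|y|=k+1$.

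The numerator in (2) is then $c^{2k}\|v-sGv\|^2$. The denominator equals $\sum_y(|a(y)|^2+|b(y)|^2)$, which is at least $c^{2k+2}\|v\|^2$. With $\lambda=1/s$, we arrive at

$$
P_{\rm err}(2k+1)\le\tan^2\theta\ \frac{\|(\lambda-G)v\|^2}{\|v\|^2}. \tag{13}
$$

### B. Construction of the tree

We tune a long path by attaching small trees to it. The idea of tuning by attached trees is known from the study of tree eigenvalues [11] and, with exponential precision, of the hard-core model [12].

Define the following constants, which depend only on $\theta$:

$$
m=\lceil\lambda^2+6\lambda\rceil,\qquad \eta=\frac{\lambda}{m-\lambda^2}\le\frac16,\qquad Q=\left\lceil\frac1{\eta^2}+\frac{10}{3\eta}\right\rceil .
$$

Take a path with vertices $1,\dots,L$. To vertex $j$ attach $m$ leaves and $q_j$ further vertices, which we call hubs. Attach $m$ leaves to each hub.

Let $v$ have the value $u_j$ at path vertex $j$ and $-\eta u_j$ at each of its hubs. Give each leaf the value at its neighbor divided by $\lambda$. Then $(\lambda-G)v$ vanishes at the leaves. It also vanishes at the hubs, because $\eta(m/\lambda-\lambda)=1$.

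Set $u_0=0$ and $u_1=1$, and for $1\le j\le L$ define

$$
\frac{u_{j+1}}{u_j}=q_j\eta-\frac1\eta-\frac{u_{j-1}}{u_j}. \tag{14}
$$

Since $\lambda-m/\lambda=-1/\eta$, this recursion makes $(\lambda-G)v$ vanish at the path vertices $j<L$. At vertex $L$ its value is $u_{L+1}$.

Choose $q_j$ as the least nonnegative integer for which the right side of (14) is at least $1/3$. Inductively, $0\le u_{j-1}/u_j\le3$. The right side is thus negative at $q_j=0$, increases in steps of $\eta\le1/6$, and is at least $1/3$ at $q_j=Q$. Hence

$$
q_j\le Q,\qquad \tfrac13\le u_{j+1}/u_j\le\tfrac12 ,
$$

which continues the induction. We conclude that

$$
\|(\lambda-G)v\|\le2^{-L},\qquad\|v\|\ge1. \tag{15}
$$

### C. Encoding the tree

Suppose that $M_n$ contains an induced path $x_1,\dots,x_L$. Let $\Gamma$ be the rooted tree whose root carries $m$ leaves and $Q$ hubs, each hub having $m$ leaves. It has $E=m+Q(m+1)$ edges. We show that the tree of Sec. VI B is an induced subgraph of $M_{n+E}$.

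Append to each $x_j$ two blocks of $E$ bits, each indexed by the edges of $\Gamma$. In the first block, a bit is initially $0$ if its edge contains the root and $1$ otherwise. The second block has the opposite initial values, so the appended bits have total weight $E$.

Now attach a copy of $\Gamma$ at each $x_j$. A vertex of this copy is represented by flipping the bits of the edges that lead to it from the root. We use the first block if $|x_j|=n$ and the second if $|x_j|=n+1$. All resulting strings have weight $n+E$ or $n+E+1$.

Within one copy, two strings differ in one bit exactly when the corresponding vertices are adjacent. Strings from the copies at $x_i$ and $x_j$, with $i\neq j$, are adjacent exactly when $x_i\sim x_j$ and their appended bits agree. Adjacent path vertices use different blocks, so both strings must then be roots. The embedding is therefore induced, and it remains so when we delete the surplus hubs and their leaves.

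Long induced paths are supplied by a theorem of Ning [13]. Consider the bipartite graph on the $n$-element and $(n-1)$-element subsets of $\{1,\dots,2n\}$, in which sets from opposite classes are adjacent when they are disjoint. For $n\ge6$, it contains an induced path with

$$
L\ge\frac{4^n}{2048\,n^{5/2}} \tag{16}
$$

vertices. Complementing the $n$-element sets and appending a bit $1$ to every string places this path in $M_n$. The Appendix proves a version of (16) that is weaker by a factor of order $\log n$, so the doubly exponential rate can be checked without Ref. [13].

For large $N$, take $n=\lfloor(N-1)/2\rfloor-E$. Equations (13), (15) and (16) give

$$
P_{\rm err}(N)\le4^{-L}\tan^2\theta,\qquad L\ge\frac{2^{N-2E-13}}{N^{5/2}}. \tag{17}
$$

This proves (3) for large $N$. Since $P_{\rm err}\le1/2$ always, decreasing $\kappa$ covers the remaining values.

*The bound (3) also holds for any two distinct projective measurements $\{\Pi_{A,i}\}$ and $\{\Pi_{B,i}\}$ in finite dimension, whatever the ranks of the projectors.* Choose $i$ with $\Pi_{A,i}\ne\Pi_{B,i}$, and record only whether outcome $i$ occurs. By Jordan's lemma, the space splits into subspaces of dimension one or two that are invariant under both projectors. If the projectors differ on a one-dimensional block, a single use identifies the device. Otherwise, some two-dimensional block carries a pair of the form (1), and we prepare the probe in tensor powers of that block.

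### D. Lower bounds

All singular values of $V_S$ are at most one, so $\sigma_S\ge|\det V_S|$. Put $\xi=-\tan^2\theta$ and $\nu=N2^N$. Equations (8) and (9) yield

$$
P_{\rm err}(N)\ge\tfrac14c^{2\nu}\min_S|g_S(\xi)|^2. \tag{18}
$$

Each $g_S$ has degree at most $\nu$. The absolute values of its coefficients sum to at most $|S|!\le2^\nu$.

Suppose that $\xi$ is algebraic of degree $\delta$ and the condition of Theorem 1 fails. Then $g_S(\xi)\ne0$ for all $S$, and we can use Liouville's argument. Choose a positive integer $t$ such that $t\xi$ is an algebraic integer, and let $\Lambda\ge1$ bound the moduli of the conjugates of $\xi$.

The number $t^\nu g_S(\xi)$ is a nonzero algebraic integer. The product of its images under the $\delta$ embeddings of $\mathbb Q(\xi)$ therefore has modulus at least one. Each image has modulus at most $(2t\Lambda)^\nu$, so

$$
|g_S(\xi)|\ge(2t\Lambda)^{-\delta\nu}.
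$$

Inserting this into (18) proves (4). At all such angles, including $\theta=60^\circ$, the two bounds combine to

$$
\log_2\ln\frac1{P_{\rm err}(N)}=N+O(\log N). \tag{19}
$$

For the statement about almost every angle, factor $g_S(X)=\prod_j(1-z_jX)$. As $S$ varies, there are at most $\nu2^{2^N}$ numbers $z_j$. The real points within distance $4^{-2^N}$ of one of them have total measure at most $2\nu2^{-2^N}$, which is summable over $N$.

By the Borel–Cantelli lemma, for almost every $\theta$ the point $1/\xi=-\cot^2\theta$ avoids these neighborhoods for all large $N$. For those $N$ and every $S$,

$$
|g_S(\xi)|=\prod_j|\xi|\,|\xi^{-1}-z_j|\ge\left(\min\{1,|\xi|\}\,4^{-2^N}\right)^{\nu}.
$$

Equation (18) now gives $P_{\rm err}(N)\ge\exp(-CN4^N)$. Almost every $\theta$ also fails the condition of Theorem 1, so increasing $C$ covers the finitely many smaller $N$. This completes the proof of Theorem 2.

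## VII. Conclusions

Adaptive single-qubit probes, fixed entangled probes and feed-forward, which were compared for two uses in Ref. [7], behave very differently when many uses are available. Single-qubit probes give an exponentially small error. Entanglement with feed-forward gives zero error after $\lceil\pi/(2\theta)\rceil$ uses. A fixed entangled probe gives zero error exactly at the angles described by Theorem 1, and an at most doubly exponentially small error at all others. At a given angle, entanglement alone thus reduces the number of uses needed for error $\varepsilon$ from order $\log(1/\varepsilon)$ to at most $(1+o(1))\log_2\ln(1/\varepsilon)$.

These results concern ideal measurements with an exactly known angle. We have not optimized the constructions, and the overhead $2E$ in (17) exceeds a thousand qubits. The least $N$ that gives perfect discrimination remains open in general. For almost every angle, our bounds place the exponential growth rate of $\ln(1/P_{\rm err})$ between $2$ and $4$, and we do not know whether it equals $2$, as it does in (19).

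## Appendix: Long induced paths

We show that $M_k$ has an induced path with $\Omega\big(4^k/(k^{5/2}\log k)\big)$ vertices. For large $k$, let $r$ be the least integer with $\binom{2r}{r}\ge4k+5$, and put $n=k-2r-1$. Mütze's theorem [14] states that $M_n$ has a Hamilton cycle. We can thus list its vertices along a path $x_1,\dots,x_\ell$, where $\ell=2\binom{2n+1}{n}$.

Let $J$ be the set of strings of length $2r$ and weight $r$. Choose labels $\chi_1,\dots,\chi_{\ell+1}\in J$ so that $\{\chi_i,\chi_{i+1}\}$ and $\{\chi_j,\chi_{j+1}\}$ are disjoint whenever $x_i\sim x_j$ and $|i-j|\ge2$. Each label must differ from at most $4(n+1)$ others, so a greedy choice works. Define

$$
Z_i=\{(\chi_i,z,01):z\in J\}\cup\{(z,\chi_{i+1},10):z\in J\}\cup\{(\chi_{i+1},\chi_{i+1},01)\}.
$$

All these strings have weight $2r+1$, and each $Z_i$ is connected under exchanges of a zero with a one. Consecutive sets intersect, whereas $Z_i\cap Z_j=\emptyset$ if $x_i\sim x_j$ and $|i-j|\ge2$.

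Let $H_i$ consist of the vertices $(x_i,z)$ of $M_k$ with $z\in Z_i$, together with their neighbors in $M_k$ that also begin with $x_i$. Each $H_i$ is connected, since an exchange can be made in two steps within $M_k$.

An edge between $H_i$ and $H_j$, with $i\ne j$, requires $x_i\sim x_j$ and equal appended strings. As $|x_i|\neq|x_j|$, the appended string must have weight $2r+1$, so it lies in $Z_i\cap Z_j$. Such an edge therefore exists exactly when $|i-j|=1$.

A shortest path from $H_1$ to $H_\ell$ within $\bigcup_iH_i$ is thus induced and has at least $\ell$ vertices. Since $4^r=O(k\sqrt{\log k})$, we have $\ell=\Omega\big(4^k/(k^{5/2}\log k)\big)$.
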